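\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem,lmodern,mathrsfs,mathtools,amsthm,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand*{\br}[1]{\langle #1\rangle}
\newcommand*{\sgn}{\operatorname{sgn}}
\newcommand*{\Law}{\operatorname{Law}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
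\newcommand*{\cQ}{\mathcal{Q}^*}
\newcommand*{\sV}{\mathsf{V}}
\newcommand*{\sm}{\mathsf{m}}
\newcommand*{\sP}{\mathscr{P}}
\newcommand*{\Pinv}{\overline{\mathscr{P}}}
\newcommand*{\Pext}{\overline{\mathscr{P}}^{\mathrm{e}}}

\title{Invariant measures for kicked conservation laws on the line:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drivas, Dunlap, Graham, La, and Ryzhik proved that a randomly kicked viscous conservation law on the line has infinitely many ergodic, spatially homogeneous invariant measures with suitable moments, and that each is determined by its mean. We give a short proof under weaker assumptions. The key estimate for existence is an integration by parts on the probability space. Uniqueness comes from evolving the maximum of two stationary solutions and applying the strong maximum principle.
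\end{abstract}

\section{Introduction}

Our subject is the randomly forced conservation law
\begin{equation}\label{eq:PDE}
  \partial_t u=\partial_x\big[\kappa(u)\partial_xu-H(u)+V(t,x)\big],\qquad t\ge0,\ x\in\R.
\end{equation}
The diffusivity $\kappa$ lies between two positive constants. The Hamiltonian $H$ need not be convex, and it grows faster than linearly but at most quadratically. The noise $V=\sum_{k}\sV_k(x)\delta(t-k)$ consists of independent, space-stationary kicks. The exact hypotheses are in Section~\ref{subsec:assumptions}.

For the Burgers equation, in which $\kappa$ is constant and $H(u)=u^2/2$, every mean carries exactly one ergodic spacetime-stationary solution. This was proved for various kinds of forcing in \cite{BCK14,BL19,DGR21}, with the help of a shear invariance that \eqref{eq:PDE} lacks. See also the survey \cite{BK18} and the recent work \cite{Li26}. The general equation was treated by Drivas, Dunlap, Graham, La, and Ryzhik \cite{DDGLR}, who obtained existence for an unbounded set of means and uniqueness for each mean. We know of no other proof of their theorem. Here we keep their outline, which is to average in time for existence and to couple for uniqueness, and we simplify its three main steps.

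The first step is a bound on $\E H(u)$. As in \cite{DDGLR,Dun20,DGR21}, it follows by Jensen's inequality from a bound on $\E\,\e^{-\lambda h}$, where $h$ is a height function. In \cite{DDGLR} the latter requires a change of frame, a comparison with an auxiliary Hamilton--Jacobi equation, and a sum of Gaussian supersolutions for the Cole--Hopf transform of that equation. We differentiate $\E\,\e^{-\lambda h}$ along the original equation and integrate by parts once.

The second step shows that jointly stationary solutions are ordered, a strategy that goes back to Liggett's work on the exclusion process \cite{Lig76}. In \cite{DDGLR,DGR21} this is done by studying the points where two solutions meet, using regularized entropies, the coarea formula, and the Hopf lemma. We use instead the device of Crandall and Tartar \cite{CT80}, which is to evolve the maximum of the two solutions. The strong maximum principle then gives the ordering in a few lines, and only a first moment is needed. Strict $L^1$ contraction of this kind is familiar from deterministic stability theory \cite{OR82,Ser04}.

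The third step produces extremal measures. In place of an ergodic decomposition for the joint action of space and time, we minimize an energy minus a multiple of the mean. This idea is borrowed from Mather \cite{Mat91}. Extreme points play a related role in the construction of correctors in \cite{CS17}.

To state the theorem, we view the solution just before each kick as a Markov chain on the weighted space $\cX$ of Section~\ref{subsec:spaces}. Let $\Pext_\R(\cX)$ be the set of extreme points among its translation-invariant invariant measures. Given such a measure $\nu$, start \eqref{eq:PDE} from $u(0-)=v\sim\nu$ and write $\bar v=u(\theta)$, where $\theta$ is independent and uniform on $(0,1)$. Thus $\bar v$ is the stationary state of the process in continuous time.

\begin{thm}[\cite{DDGLR}]\label{thm:main}
Infinitely many $\nu\in\Pext_\R(\cX)$ satisfy $\E H(\bar v)<\infty$ and $\E(\partial_x\bar v)^2<\infty$. Each of them has a finite mean $\E v=\E\bar v$, and no two have the same mean.
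\end{thm}

\begin{rem}\label{rem:reading}
Theorem~1.1 of \cite{DDGLR} is presented there as a summary of its Theorem~2.2 and Corollary~2.6, whose moment conditions concern $\bar v$, as above. We prove both results, as well as the ordering theorem \cite[Theorem~2.5]{DDGLR}. The wording of the summary places the moments on $v$ itself, but \cite{DDGLR} gives no argument that transfers them from $\bar v$ to $v$. On that reading, our uniqueness result still applies, and Section~\ref{sec:fixed} supplies $\E H(v)<\infty$ with no further hypothesis. We obtain $\E(\partial_xv)^2<\infty$ only if, in addition, $\E|\partial_x\sV_0|^{2+q}<\infty$, with $q$ as in Assumption~\ref{as:H}. This covers Gaussian kicks. We do not know whether that last condition can be dropped.
\end{rem}

Section~\ref{sec:setting} contains the definitions and the precise statements. The unforced equation is solved in Section~\ref{sec:wp}, existence is proved in Section~\ref{sec:existence}, and uniqueness in Section~\ref{sec:ordering}. Section~\ref{sec:fixed} is a supplement and is not needed for Theorem~\ref{thm:main}. No result of \cite{DDGLR} or \cite{DGR21} is used.

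\section{Setting and main results}\label{sec:setting}

\subsection{Function spaces}\label{subsec:spaces}

Write $\br{x}=\sqrt{4+x^2}$ and $\|f\|_\ell=\sup_x\br{x}^{-\ell}|f(x)|$. With $q$ as in Assumption~\ref{as:H}, let $\cX$ be the Fr\'echet space of continuous functions such that $\|f\|_\ell<\infty$ for every $\ell>2/(2+q)$. Since this range of $\ell$ is open, a sequence converges in $\cX$ exactly when it is bounded in each norm and converges locally uniformly. Hence $\mathcal{C}_c^\infty(\R)$ is dense, $\cX$ is Polish, and bounded, locally equicontinuous sets are precompact.

\subsection{Assumptions}\label{subsec:assumptions}

Fix $\beta\in(0,1)$.

\begin{assumption}[Diffusivity]\label{as:kappa}
We have $\kappa\in\mathcal{C}^{1,\beta}_{\mathrm{loc}}$ and $\kappa_0\le\kappa\le\kappa_0^{-1}$ for some $\kappa_0>0$.
\end{assumption}

\begin{assumption}[Hamiltonian]\label{as:H}
We have $H\in\mathcal{C}^{1,\beta}_{\mathrm{loc}}$ and, for some $q\in(1,2]$ and $\lambda,c_1,c_2,C_H>0$,
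\begin{equation}\label{eq:H}
  c_1|u|^q-c_1^{-1}\le H(u)\le\lambda\kappa_0u^2+c_2,\qquad |H'(u)|\le C_H(1+|u|)^{q/2}.
\end{equation}
\end{assumption}

\begin{assumption}[Noise]\label{as:V}
The kicks $\sV_k$ are independent copies of a random function $\sV$ with translation-invariant law. Almost surely $\partial_x\sV\in\cX$, and the variables $\sV(0)$, $(\partial_x\sV(0))^2$, and $\e^{-\lambda\sV(0)}$ are integrable.
\end{assumption}

These follow from Assumptions~1--3 of \cite{DDGLR}. We have dropped, among other things, the global H\"older bound on $\kappa$, the growth bound on $\kappa'$, and the exponential moment of $\inf_{[0,1]}\sV$.

\subsection{Invariant measures}

Set $K(u)=\int_0^u\kappa$, and let $\Psi_t$ be the flow of the unforced equation
\begin{equation}\label{eq:unforced}
  \partial_tu=\partial_x^2K(u)-\partial_xH(u),
\end{equation}
which we construct in Section~\ref{sec:wp}. The solution of \eqref{eq:PDE} is $u(k+t)=\Psi_t(u(k-)+\partial_x\sV_k)$ for $0<t<1$. So one step of the chain, and the state at a uniform time, are
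\[
  \Phi v=\Psi_1(v+\partial_x\sV)\qquad\text{and}\qquad\bar v=\Psi_\theta(v+\partial_x\sV),
\]
where $v$, $\sV$, and $\theta$ are independent. On $\cX^N$ we apply these maps to each component, with the same $\sV$ and $\theta$. For $\mathbf v\sim\nu$ we put $\cQ\nu=\Law(\Phi\mathbf v)$.

Let $G$ be either $L\Z$ with $L>0$, or $\R$, in which case we set $L=1$. We write $\sP_G(\cX^N)$ for the probability measures invariant under translation by $G$, with the weak topology. The fixed points of $\cQ$ in this set form $\Pinv_G(\cX^N)$, whose extreme points form $\Pext_G(\cX^N)$. The continuous-time invariant measures of \cite[\S2.3]{DDGLR} are the corresponding laws of $(\bar{\mathbf v},\theta)$. This is only a change of notation: one recovers $\nu$ by running the flow until the next kick.

We call a random function \emph{stationary} if its law is $G$-invariant, and \emph{bounded} if it obeys a deterministic bound. Inside an expectation, functions are evaluated at an independent uniform point $X\in[0,L]$. If $f$ is stationary and $\mathcal{C}^1$, and $f(0)$ and $\partial_xf(X)$ are integrable, then
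\begin{equation}\label{eq:ibp}
  \E\,\partial_xf=L^{-1}\E[f(L)-f(0)]=0.
\end{equation}
In particular, $\E\,\partial_x\sV=0$. Applied to a product, \eqref{eq:ibp} lets us integrate by parts under $\E$.

\subsection{Main results}

\begin{thm}\label{thm:existence}
For every $a\in\R$, some $\nu\in\Pext_G(\cX)$ satisfies $\E H(\bar v)<\infty$, $\E(\partial_x\bar v)^2<\infty$, and
\begin{equation}\label{eq:mean}
  -\br{a}/2\le\E\bar v-a\le C\br{a}^{1/(q-1)}.
\end{equation}
The constant $C$ depends only on $\kappa_0,\lambda,c_1,c_2,q$, and the law of $\sV$.
\end{thm}

\begin{thm}\label{thm:ordering}
Let $\nu_1\in\Pext_G(\cX^{N_1})$ and $\nu_2\in\Pext_G(\cX^{N_2})$ have integrable components. Then they have a coupling $\nu\in\Pext_G(\cX^{N_1+N_2})$ under which, almost surely,
\begin{equation}\label{eq:ordering}
  \sgn\big(v_i(x)-v_j(x)\big)=\sgn(\E v_i-\E v_j)\qquad\text{for all $i$, $j$, and $x$.}
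\end{equation}
\end{thm}

If $\nu_1$ and $\nu_2$ have the same vector of means, then \eqref{eq:ordering} says that the two halves of $\mathbf v\sim\nu$ coincide. This gives uniqueness.

\begin{cor}\label{cor:uniqueness}
A measure in $\Pext_G(\cX^N)$ with integrable components is determined by $\E\mathbf v$.
\end{cor}

\begin{rem}
By \eqref{eq:H} and Lemma~\ref{lem:mean} below, an invariant measure with $\E H(\bar v)<\infty$ has $\E|v|<\infty$ and $\E v=\E\bar v$. Also, the means in \eqref{eq:mean} tend to infinity with $a$. So Theorem~\ref{thm:existence} and Corollary~\ref{cor:uniqueness} imply Theorem~\ref{thm:main}.
\end{rem}

\section{Well-posedness theory}\label{sec:wp}

\subsection{The unforced flow}

A \emph{solution} of \eqref{eq:unforced} is a continuous function on $[0,1]\times\R$ that satisfies the equation classically for $t>0$ and obeys $|u|\le C\br{x}$ for some $C$. The function $w=K(u)$ then satisfies
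\begin{equation}\label{eq:w}
  \partial_tw=\kappa(u)\partial_x^2w-H'(u)\partial_xw.
\end{equation}

\begin{prop}\label{prop:wp}
Each $v\in\cX$ is the initial value of a unique solution $u(t)=\Psi_tv$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $(t,v)\mapsto\Psi_tv$ is continuous from $[0,1]\times\cX$ to $\cX$, and $(t,x,v)\mapsto\partial_x\Psi_tv(x)$ is continuous for $t>0$.
\item If $v\le\tilde v$ and $v\not\equiv\tilde v$, then $\Psi_tv(x)<\Psi_t\tilde v(x)$ for all $t\in(0,1]$ and $x\in\R$.
\item If $|v|\le M$, then $|u|\le M$ and $t^{1/2}|\partial_xu|+t|\partial_x^2u|+t|\partial_tu|\le C_M$.
\end{enumerate}
\end{prop}

We use three classical facts about parabolic equations.
\begin{enumerate}[label=(P\arabic*)]
\item Every $v\in\mathcal{C}_c^\infty(\R)$ is the initial value of a bounded solution \cite[Ch.~V, Theorem~8.1]{LSU68}.
\item Suppose a solution obeys $|u|\le M$ on $(0,1]\times(x_0-2,x_0+2)$, and let $\tau>0$. Then $u$, $\partial_xu$, $\partial_x^2u$, and $\partial_tu$ are bounded in a H\"older norm on $[\tau,1]\times[x_0-1,x_0+1]$. The exponent and bound depend only on $\tau,M,\kappa_0,\beta$, and an upper bound for the $\mathcal{C}^{1,\beta}([-M,M])$ norms of $\kappa$ and $H$. This is the De Giorgi--Nash estimate for $u$, followed by the Schauder estimate for \eqref{eq:w} \cite[Ch.~III, Theorem~10.1 and Ch.~IV, Theorem~10.1]{LSU68}.
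\item Let $z\ge0$ be a continuous weak solution of $\partial_tz=\partial_x(A\partial_xz+Bz)$ on $(0,1]\times\R$, with $\kappa_0\le A\le\kappa_0^{-1}$ and $B$ locally bounded. If $z(t_0,x_0)=0$, then $z=0$ for all $t\le t_0$. This follows from the Harnack inequality \cite{AS67}.
\end{enumerate}
The first two steps below are shorter variants of the weighted estimates in \cite[\S3.2]{DDGLR}.

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
\emph{Comparison.} Let $u$ and $\tilde u$ be solutions. The function $z=K(u)-K(\tilde u)$ has the sign of $u-\tilde u$, and $H(u)-H(\tilde u)$ vanishes wherever $z$ does. So Kato's inequality $\one_{z>0}\partial_x^2z\le\partial_x^2z_+$ gives, in the sense of distributions,
\[
  \partial_t(u-\tilde u)_+\le\partial_x^2z_+-\partial_x\big[\one_{z>0}(H(u)-H(\tilde u))\big].
\]
Test this against $\zeta=\br{x}^{-4}$. We have $|\zeta''|+\br{x}|\zeta'|\le C\zeta$, $|z|\le C|u-\tilde u|$, and $|H(u)-H(\tilde u)|\le C\br{x}|u-\tilde u|$. Hence
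\[
  \frac{d}{dt}\int(u-\tilde u)_+\zeta\le C\int(u-\tilde u)_+\zeta.
\]
By Gr\"onwall's inequality, $u\le\tilde u$ persists if it holds initially. This proves uniqueness, on any time interval.

\emph{Growth.} Let $u$ be a bounded solution with $|w(0,x)|<A\br{x}^\ell$, where $0<\ell<1$. We claim that for some $R\ge2$ depending on $A$ and $\ell$ but not on $u$,
\begin{equation}\label{eq:growth}
  |w|\le W\coloneqq A\e^t\rho^\ell\quad\text{on }[0,1]\times\R,\qquad\text{where }\rho=\sqrt{R^2+x^2}.
\end{equation}
Otherwise, since $W\to\infty$ as $|x|\to\infty$, there is a first time $t>0$ at which $w$ or $-w$ touches $W$. Note that $\partial_tW=W$, $|\partial_xW|\le W/\rho$, and $\partial_x^2W\le W/\rho^2$. At the touching point $|u|\le W/\kappa_0$, so \eqref{eq:w}, divided by $W$, yields
\[
  1\le\frac{1}{\kappa_0\rho^2}+\frac{C_H(1+W/\kappa_0)}{\rho}
  \le\frac{1}{\kappa_0R^2}+\frac{C_H}{R}+\frac{\e AC_H}{\kappa_0R^{1-\ell}}.
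\]
This is false for large $R$.

\emph{Existence and \textup{(i)}.} Take $v_n\in\mathcal{C}_c^\infty$ with $v_n\to v$ in $\cX$, and let $u_n$ be given by (P1). By \eqref{eq:growth}, $u_n(t)$ is bounded in $\cX$ uniformly in $n$ and $t$. By (P2), a subsequence converges locally uniformly for $t>0$, along with the derivatives in the equation. To treat $t=0$, fix $x_0$ and $\eps>0$. On $[0,1]\times[x_0-1,x_0+1]$, both $K(u_n)$ and the coefficients of \eqref{eq:w} are bounded uniformly in $n$. The maximum principle on this rectangle gives
\[
  |K(u_n(t,x))-K(v_n(x_0))|\le\eps+B_1(x-x_0)^2+B_2t
\]
if we choose first $B_1$ and then $B_2$ large, independently of $n$. So the convergence is locally uniform up to $t=0$. The limit is a solution with initial value $v$, and it inherits \eqref{eq:growth}. The same compactness argument now applies to any sequence $v_n\to v$ in $\cX$, and uniqueness identifies the limit. This proves (i).

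\emph{Proof of \textup{(ii)} and \textup{(iii)}.} The difference $z=\tilde u-u\ge0$ solves the equation in (P3) with $A=\kappa(\tilde u)$ and $Bz=(\kappa(\tilde u)-\kappa(u))\partial_xu-H(\tilde u)+H(u)$. Here $B$ is locally bounded because $\kappa$ and $H$ are locally Lipschitz. Thus a zero of $z$ at a positive time forces $v\equiv\tilde v$. For (iii), comparison with constants gives $|u|\le M$. Then apply (P2) at time $1$ to $u(r^2t,x_0+rx)$, $0<r\le1$, which solves \eqref{eq:unforced} with $rH$ in place of $H$.
\end{proof}

By uniqueness, $\Psi_t$ commutes with translations and $\Psi_{1-t}\Psi_t=\Psi_1$. By (i), $\cQ$ is a continuous affine map of $\sP_G(\cX^N)$ into itself. In particular, $\Pinv_G(\cX^N)$ is closed.

\subsection{Stationary initial data}

Let $v$ be bounded and stationary, and let $u(t)=\Psi_tv$. Proposition~\ref{prop:wp}(iii) allows us to differentiate under the expectation and to use \eqref{eq:ibp}. For $\eta\in\mathcal{C}^2(\R)$, the function $\E\eta(u(t))$ is therefore continuous on $[0,1]$, and
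\begin{equation}\label{eq:entropy}
  \frac{d}{dt}\E\eta(u)=-\E\big[\eta''(u)\kappa(u)(\partial_xu)^2\big]\qquad\text{for }t>0.
\end{equation}
Below, $T_j(s)=\max\{-j,\min\{s,j\}\}$ denotes truncation at level $j$.

\begin{lem}\label{lem:mean}
If $v\in\cX$ is stationary and $\E|v|<\infty$, then $\Psi_tv$ and $\Phi v$ are integrable with mean $\E v$. If $v\sim\nu\in\Pinv_G(\cX)$ and $\E|\bar v|<\infty$, then $\E|v|<\infty$ and $\E v=\E\bar v$.
\end{lem}

\begin{proof}
For bounded $v$, \eqref{eq:entropy} with $\eta(u)=u$ gives $\E\Psi_tv=\E v$. As in \cite{CT80}, it follows that for bounded, jointly stationary $v$ and $\tilde v$,
\[
  \E(\Psi_tv-\Psi_t\tilde v)_+\le\E\big[\Psi_t(v\vee\tilde v)-\Psi_t\tilde v\big]=\E(v-\tilde v)_+.
\]
So for integrable $v$ the sequence $\Psi_t(T_jv)$ is Cauchy in $L^1$. It converges pointwise to $\Psi_tv$ by Proposition~\ref{prop:wp}(i), and hence $\E\Psi_tv=\E v$. Since $\E\,\partial_x\sV=0$, also $\E\Phi v=\E v$. For the second claim, apply the first to $\Phi v=\Psi_{1-\theta}\bar v$ conditionally on $\theta$, and recall that $\Phi v\sim\nu$.
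\end{proof}

\section{Existence of spacetime-stationary solutions}\label{sec:existence}

\subsection{Derivative and solution bounds}

Set $\sigma^2=\E(\partial_x\sV)^2$ and $\gamma=\E\sV+\lambda^{-1}\log\E\,\e^{-\lambda\sV}$.

\begin{prop}\label{prop:bounds}
Let $u$ solve \eqref{eq:PDE} with $u(0-)\equiv a$. For every integer $n\ge1$,
\begin{equation}\label{eq:bounds}
  \frac1n\int_0^n\E(\partial_xu)^2\,dt\le\frac{\sigma^2}{2\kappa_0}
  \qquad\text{and}\qquad
  \frac1n\int_0^n\E H(u)\,dt\le\lambda\kappa_0a^2+c_2+\gamma.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\sV$ and $\partial_x\sV$ are bounded, so that $u$ is bounded on $[0,n]\times\R$. Each kick raises $\E(u-a)^2$ by $\sigma^2$, because $\partial_x\sV_k$ is centered and independent of the past. Between kicks, by \eqref{eq:entropy}, this quantity decreases at a rate of at least $2\kappa_0\E(\partial_xu)^2$. It starts at zero and stays nonnegative, which gives the first bound.

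For the second, define
\[
  h(t,x)=\sum_{0\le k<t}\sV_k(x)+\int_0^t\big[\partial_xK(u)-H(u)\big](s,x)\,ds,\qquad\phi=\e^{-\lambda h}.
\]
By Proposition~\ref{prop:wp}(iii), the integral converges and $h$ is bounded. The pair $(h,u)$ is stationary, and $\partial_xh=u-a$ by \eqref{eq:PDE}. Thus $\partial_x\phi=-\lambda(u-a)\phi$, and \eqref{eq:ibp} gives $\E[\phi(u-a)]=0$. Integrating by parts,
\[
  \E\big[\phi\,\partial_xK(u)\big]=\lambda\E\big[\phi(u-a)(K(u)-K(a))\big]
  \ge\lambda\kappa_0\E\big[\phi(u-a)^2\big]=\lambda\kappa_0\E\big[\phi(u^2-a^2)\big].
\]
This cancels the quadratic term in the upper bound for $H$ in \eqref{eq:H}. Between kicks, therefore,
\[
  \frac{d}{dt}\E\phi=\lambda\E\big[\phi\,(H(u)-\partial_xK(u))\big]\le\lambda(\lambda\kappa_0a^2+c_2)\,\E\phi.
\]
By independence, each kick multiplies $\E\phi$ by $\E\,\e^{-\lambda\sV}$. Since $\E\,\partial_xK(u)=0$, Jensen's inequality yields
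\[
  \int_0^n\E H(u)\,dt-n\E\sV=-\E h(n)\le\frac1\lambda\log\E\phi(n)
  \le n\Big(\lambda\kappa_0a^2+c_2+\frac1\lambda\log\E\,\e^{-\lambda\sV}\Big),
\]
which is the second bound.

In general, replace each kick by $\sV^{(j)}(x)=\int_0^1T_j(\sV(x+y/j))\,dy$. This function is stationary and bounded, with a bounded continuous derivative. Also $|\partial_x\sV^{(j)}(x)|\le\int_0^1|\partial_x\sV(x+y/j)|\,dy$, and $\partial_x\sV^{(j)}\to\partial_x\sV$ in $\cX$ almost surely. By Jensen's inequality and dominated convergence, the replacement increases no $L^p$ norm of $\partial_x\sV(0)$, and the new constants satisfy $\limsup_j\gamma^{(j)}\le\gamma$. By Proposition~\ref{prop:wp}(i), the solutions and their $x$-derivatives converge pointwise between kicks. Since $H$ is bounded below, Fatou's lemma gives \eqref{eq:bounds}.
\end{proof}

\subsection{Compactness}

For $v\sim\nu\in\sP_G(\cX)$, define the energy and, when the energy is finite, the mean:
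\[
  \cE(\nu)=\E\big[H(\bar v)+c_1^{-1}+(\partial_x\bar v)^2\big],\qquad\sm(\nu)=\E\bar v.
\]
Both are affine in $\nu$, and \eqref{eq:H} gives
\begin{equation}\label{eq:coercive}
  c_1|\sm(\nu)|^q\le c_1\E|\bar v|^q\le\cE(\nu).
\end{equation}

\begin{lem}\label{lem:compact}
The energy is lower semicontinuous. For each $M<\infty$, the mean is continuous on $\{\cE\le M\}$, and the image of this set under $\cQ$ is tight. In particular, $\Pinv_G(\cX)\cap\{\cE\le M\}$ is compact.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:wp}(i), the law of $(\bar v(X),\partial_x\bar v(X))$ depends continuously on $\nu$. The first two claims follow, using \eqref{eq:coercive} for uniform integrability. For tightness, put $\omega(x)=\br{x}\log^2\br{x}$ and
\[
  S(f)=\int_\R\frac{|f|^q+(f')^2}{\omega}\,dx\qquad\text{for }f\in\mathcal{C}^1(\R).
\]
Suppose $S(f)\le R$. Then $\min_{[0,1]}|f|\le C_R$. Integrating the inequality $|(|f|^{1+q/2})'|\le|f|^q+(f')^2$ from a point where this minimum is attained, we get $|f|^{1+q/2}\le C_R\,\omega$. So $\{S\le R\}$ is bounded in $\cX$. It is locally equicontinuous by the bound on $f'$, and hence has compact closure. The image of this closure under all the maps $\Psi_t$, $t\in[0,1]$, is a compact set by Proposition~\ref{prop:wp}(i). Since $1/\omega$ is integrable and decreasing in $|x|$, stationarity gives $\E S(\bar v)\le C\cE(\nu)$. Thus $\Phi v=\Psi_{1-\theta}\bar v$ lies in that compact set with probability at least $1-CM/R$.
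\end{proof}

\subsection{Existence of extremal measures}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $u(0-)\equiv a$ and $\nu_n=\frac1n\sum_{k=0}^{n-1}\Law u(k-)$. By Proposition~\ref{prop:bounds} and Lemma~\ref{lem:mean},
\begin{equation}\label{eq:competitor}
  \cE(\nu_n)\le C_0\br{a}^2\qquad\text{and}\qquad\sm(\nu_n)=a,
\end{equation}
with $C_0$ independent of $n$ and $a$. The measures $\cQ\nu_n$ are tight by Lemma~\ref{lem:compact}, and $\cQ\nu_n-\nu_n$ has total variation at most $2/n$. So a subsequence of $\nu_n$ converges to some $\nu_\infty\in\Pinv_G(\cX)$, which again satisfies \eqref{eq:competitor}.

Among the measures in $\Pinv_G(\cX)$ of finite energy, we minimize the affine functional
\[
  \cF(\nu)=\cE(\nu)-2C_0\br{a}\big(\sm(\nu)-a\big).
\]
Because $\cF(\nu_\infty)\le C_0\br{a}^2$, we need only consider $\nu$ with $\cF(\nu)\le C_0\br{a}^2$. For these, \eqref{eq:coercive} gives
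\begin{equation}\label{eq:sublevel}
  0\le c_1|\sm(\nu)|^q\le\cE(\nu)\le2C_0\br{a}\big(\sm(\nu)-a+\br{a}/2\big).
\end{equation}
The lower bound in \eqref{eq:mean} is immediate. Moreover, either $|\sm(\nu)|\le\br{a}$ or $c_1|\sm(\nu)|^{q-1}\le5C_0\br{a}$, which gives the upper bound since $q\le2$. Then \eqref{eq:sublevel} bounds $\cE(\nu)$ as well. By Lemma~\ref{lem:compact}, the minimizers of $\cF$ form a nonempty compact convex set. It has an extreme point $\nu$ by the Krein--Milman theorem.

Suppose $\nu=s\nu'+(1-s)\nu''$ with $0<s<1$ and $\nu',\nu''\in\Pinv_G(\cX)$. Both measures have finite energy, since $\cE$ is affine and nonnegative. Both must then minimize $\cF$, so both equal $\nu$. Thus $\nu\in\Pext_G(\cX)$.
\end{proof}

\section{Stochastic ordering of the invariant measures}\label{sec:ordering}

\begin{prop}\label{prop:sign}
Let $(v_1,v_2)\sim\nu\in\Pinv_G(\cX^2)$ have integrable components. Then almost surely $\sgn(v_1(x)-v_2(x))$ does not depend on $x$.
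\end{prop}

\begin{proof}
Since $\Phi$ preserves order,
\begin{equation}\label{eq:max}
  \Phi(v_1\vee v_2)\ge\Phi v_1\vee\Phi v_2.
\end{equation}
Both sides have mean $\E(v_1\vee v_2)$, the left by Lemma~\ref{lem:mean} and the right by the invariance of $\nu$. So almost surely they agree at $X$. If neither $v_1\le v_2$ nor $v_2\le v_1$, then $v_1\vee v_2$ differs from both functions, and Proposition~\ref{prop:wp}(ii) makes \eqref{eq:max} strict at every point. Hence $v_1$ and $v_2$ are almost surely ordered. By Proposition~\ref{prop:wp}(ii) again, $\sgn(\Phi v_1-\Phi v_2)$ is constant in $x$. The claim follows because $(\Phi v_1,\Phi v_2)\sim\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordering}]
The $G$-invariant couplings of $\nu_1$ and $\nu_2$ form a closed convex set containing $\nu_1\otimes\nu_2$. It is compact because the marginals are fixed, and $\cQ$ maps it into itself. Any limit point of the Ces\`aro averages of an orbit is fixed by $\cQ$. So the invariant couplings form a nonempty compact convex set. Let $\nu$ be an extreme point of it.

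If $\nu$ is a proper convex combination of two measures in $\Pinv_G(\cX^{N_1+N_2})$, then each of them has marginals $\nu_1$ and $\nu_2$, because these are extremal. Each is thus an invariant coupling, and so equals $\nu$. Hence $\nu\in\Pext_G(\cX^{N_1+N_2})$.

Let $\mathbf v\sim\nu$. By Proposition~\ref{prop:sign}, $\chi=\sgn(v_i-v_j)$ is almost surely constant in $x$. It is unchanged by translations and, by Proposition~\ref{prop:wp}(ii), by $\Phi$. Conditioning $\nu$ on a value of $\chi$ therefore gives a measure in $\Pinv_G(\cX^{N_1+N_2})$. Since $\nu$ is extremal, $\chi$ is deterministic. Taking the expectation of $v_i-v_j$ identifies its value and proves \eqref{eq:ordering}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Moments at the kick times}\label{sec:fixed}

We close with the bounds announced in Remark~\ref{rem:reading}.

\begin{prop}\label{prop:fixed}
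With a larger constant $C$, the measure in Theorem~\ref{thm:existence} can be chosen so that also $\E H(v)<\infty$. If $\E|\partial_x\sV|^{2+q}<\infty$, we can require $\E(\partial_xv)^2<\infty$ as well.
\end{prop}

\begin{proof}
Add $\E[H(\Phi v)+c_1^{-1}]$ to the energy, and in the second case add $\E(\partial_x\Phi v)^2$ too. These terms are nonnegative, affine, and lower semicontinuous. So the proof of Theorem~\ref{thm:existence} applies once we check \eqref{eq:competitor}. That is, for $u(0-)\equiv a$ we must bound the averages of $\E H(u(k-))$ and $\E(\partial_xu(k-))^2$ over $1\le k\le n$ by $C\br{a}^2$. By the approximation in the proof of Proposition~\ref{prop:bounds}, we may take $\sV$ and $\partial_x\sV$ to be bounded.

By \eqref{eq:H}, $g=(H+c_1^{-1}+1)^{1/2}$ is Lipschitz, with constant $\Lambda$ say. Hence the function $\eta(u)=\sup_y[g(y)^2-2\Lambda^2(u-y)^2]$ satisfies $g^2\le\eta\le2g^2$, and $\eta(u)+2\Lambda^2u^2$ is convex. By \eqref{eq:entropy} and mollification, the mean of a convex function of $u$ does not increase between kicks. Using \eqref{eq:entropy} also for $u^2$, we find that for $k-1<t<k$,
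\[
  \E g(u(k-))^2\le2\E g(u(t))^2+4\Lambda^2\kappa_0^{-1}\int_{k-1}^k\E(\partial_xu)^2\,ds.
\]
Averaging over $t$ and $k$ and using \eqref{eq:bounds} gives the first bound.

For the second, define instead $\eta\ge0$ by $\eta''(u)=(1+|u|)^q$ and $\eta(a)=\eta'(a)=0$. By Taylor's formula, independence, and the extra moment, the kick at time $k$ raises $\E\eta(u)$ by at most $C(1+\E|u(k-)|^q)$. The first bound, \eqref{eq:H}, and \eqref{eq:entropy} then give
\begin{equation}\label{eq:weighted}
  \frac1n\int_0^n\E\big(H'(u)\partial_xu\big)^2\,dt\le C\br{a}^2.
\end{equation}
Let $w=K(u)$. Between kicks, integration by parts in the difference quotient and \eqref{eq:w} yield
\[
  \frac{d}{dt}\E(\partial_xw)^2=-2\E\big[\kappa(u)\,\partial_x^2w\,\big(\partial_x^2w-H'(u)\partial_xu\big)\big]
  \le\frac{1}{2\kappa_0}\E\big(H'(u)\partial_xu\big)^2.
\]
Integrate from $t\in(k-1,k)$ to $k$, and average over $t$ and $k$. Since $\partial_xw=\kappa(u)\partial_xu$, the second bound follows from \eqref{eq:bounds} and \eqref{eq:weighted}.
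\end{proof}

\end{document}
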